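\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\newcommand{\eps}{\varepsilon}
\newcommand{\plM}{\partial\overline M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\title{Microlocal limits of plane waves beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a manifold which is Euclidean or hyperbolic near infinity and whose trapped set has measure zero, distorted plane waves converge microlocally, in $L^1$ with respect to their direction and energy. Dyatlov and Guillarmou bounded the remainder by the volume of the geodesics trapped for the Ehrenfest time. We go past this time without any further assumption on the dynamics. If the escape rate is $\kappa$ times the maximal expansion rate, the power of $h$ in the remainder improves for every $0<\kappa<2$. It doubles for $\kappa\le1/2$ and takes the optimal value $1$ for $\kappa\ge3/2$. In nonpositive curvature we obtain the power $\min(1,\kappa)$ for all $\kappa$.
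\end{abstract}

\maketitle
\addtocounter{section}{1}

Distorted plane waves, or Eisenstein functions, parametrize the continuous spectrum of the Laplacian on a noncompact manifold. Dyatlov and Guillarmou~\cite{DG} proved an analogue of quantum ergodicity for them, with two bounds on the rate of convergence. The first controls the $L^1$ norm of the error in the direction and energy of the wave, and uses the geodesic flow up to the Ehrenfest time. The second uses the flow for twice as long, but holds only after the error has been integrated against a smooth function of the direction. In this paper we improve the first bound, in many cases up to the size of the second.

\smallsection{Setting}
Let $(M,g)$ be a manifold of dimension $d=n+1$ satisfying the assumptions (G1)--(G6) and (A1)--(A8) of~\cite[\S4]{DG}. They hold if $M$ is Euclidean near infinity, or asymptotically hyperbolic with curvature $-1$ near infinity. We write $g^t$ for the geodesic flow and $\mu_L$ for the Liouville measure on $S^*M$, and we assume that the trapped set $K$ has $\mu_L(K)=0$.

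The plane wave $E=E_h(\lambda,\xi)$ with direction $\xi\in\plM$ solves $(h^2(\Delta-c_0)-\lambda^2)E=0$, where $c_0$ is the bottom of the continuous spectrum. Its limiting measure $\mu_\xi$ is carried by the geodesics converging to $\xi$, and $\int\mu_\xi\,d\xi=\mu_L$. For a compactly supported semiclassical pseudodifferential operator $A\in\Psi^0(M)$, put
\[
\cR_h(A)=\Big\|\langle AE,E\rangle-\int_{S^*M}\sigma(A)\,d\mu_\xi\Big\|_*,\qquad
\|F\|_*=h^{-1}\|F\|_{L^1_{\xi,\lambda}(\plM\times[1,1+h])}.
\]
Fix a geodesically convex compact set $K_0\subset M$ containing a neighborhood of the projection of $K$. Let $\mathcal T(t)$ be the set of $z\in S^*M$ such that $z$ and $g^tz$ lie over $K_0$, and define
\begin{gather*}
V(t)=\mu_L(\mathcal T(t)),\qquad
\Lambda_{\max}=\limsup_{|t|\to\infty}\frac1{|t|}\log\sup_{\mathcal T(t)}\|dg^t\|,\\
r(h,\Lambda)=\sup_{0\le\theta\le1}h^{1-\theta}\,V(\theta\Lambda^{-1}|\log h|).
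\end{gather*}
Throughout, $\Lambda_0>\max(\Lambda_{\max},0)$, and $t_e=|\log h|/(2\Lambda_0)$ is the Ehrenfest time. By~\cite[Theorem~2]{DG},
\begin{equation}\label{e:DG}
\cR_h(A)=O(r(h,2\Lambda_0)),
\end{equation}
while the error integrated against a smooth function of $\xi$ is $O(r(h,\Lambda_0))$.

\smallsection{Estimates for the remainder}
Define
\[
\tilde r(h,\Lambda)=\sup_{0\le\theta\le1}h^{\omega(\theta)}V(\theta\Lambda^{-1}|\log h|),\qquad
\omega(\theta)=\max\Big(1-2\theta,\frac{1-\theta}2\Big).
\]

\begin{theo}\label{t:general}
For each compactly supported $A\in\Psi^0(M)$ and each $\alpha>0$,
\[
\cR_h(A)=O\Big(h^{1-\alpha}+\min\big\{\tilde r(h,\Lambda_0),\ r(h,\tfrac32\Lambda_0)\big\}\Big).
\]
\end{theo}

Both entries of the minimum are at most $r(h,2\Lambda_0)$, and the first involves the flow up to time $2t_e$. Under a curvature assumption, the full bound known for the integrated error holds in $L^1$:

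\begin{theo}\label{t:nonpos}
Assume that $M$ is hyperbolic near infinity and has nonpositive sectional curvature. Then for $A$ and $\alpha$ as above,
\[
\cR_h(A)=O\big(h^{1-\alpha}+r(h,\Lambda_0)\big).
\]
\end{theo}

\smallsection{Remainder in terms of the escape rate}
Suppose that $\Lambda_{\max}>0$ and $V(t)=O(e^{-\gamma t})$, and put $\kappa=\gamma/\Lambda_{\max}$. Then $\cR_h(A)=O(h^\beta)$ for each $\beta$ smaller than the entry in the following table.
\[
\begin{array}{l|cccc}
 &0<\kappa\le\frac12&\frac12\le\kappa\le1&1\le\kappa\le\frac32&\frac32\le\kappa\le2\\[2pt]\hline
\text{Estimate \eqref{e:DG}}&\kappa/2&\kappa/2&\kappa/2&\kappa/2\\
\text{Theorem \ref{t:general}}&\kappa&(1+\kappa)/3&2\kappa/3&1\\
\text{Theorem \ref{t:nonpos}}&\kappa&\kappa&1&1
\end{array}
\]
The exponent $1$ cannot be exceeded, because $\sigma(A)$ is defined only modulo $O(h)$.

If $K$ is hyperbolic, one can take any $\gamma<-P(J^u)$, where $P(J^u)$ is the pressure of the unstable Jacobian~\cite[Appendix~B]{DG}. On a surface, the variational principle gives $P(J^u)\ge P(J^u/2)-\Lambda_{\max}/2$. The exponent therefore doubles whenever the pressure condition $P(J^u/2)<0$ fails. For a convex co-compact quotient $\Gamma\backslash\mathbb H^{n+1}$ with limit set of dimension $\delta_\Gamma$, Theorem~\ref{t:nonpos} replaces the exponent $\min(1,\frac{n-\delta_\Gamma}2)$ by $\min(1,n-\delta_\Gamma)$.

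We have not been able to remove the curvature assumption from Theorem~\ref{t:nonpos} in the range $1/2<\kappa<3/2$; the obstacle is described in Section~\ref{s:outline}. We also do not claim that the exponent $\kappa$ is optimal when $\kappa<1$.

\smallsection{Previous works}
Convergence without any averaging is known under stronger hypotheses. Guillarmou--Naud~\cite{GN} proved it on convex co-compact quotients with $\delta_\Gamma<n/2$, with exponent $\min(1,n-2\delta_\Gamma)$. Ingremeau~\cite{I1,I2} treated hyperbolic trapped sets under the pressure condition, assuming either transversality or nonpositive curvature. In~\cite{I3} he replaced the pressure condition, in nonpositive curvature, by a resolvent bound in a resonance-free strip; in constant curvature the exponent obtained there is $\min(1,\frac{n-\delta_\Gamma}4)$. Our theorems do not imply these pointwise results. For general trapping, Dyatlov--Galkowski~\cite{DGa} reach time $2t_e$ in Hilbert--Schmidt estimates, which sum over all directions. To our knowledge, \eqref{e:DG} was the best bound on $\cR_h(A)$ for general trapping.

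We use the decomposition by exit time and the Hilbert--Schmidt estimates of~\cite{DG}. Iterated WKB constructions for logarithmic times were developed, under hyperbolicity, by Anantharaman--Nonnenmacher~\cite{AN} and Nonnenmacher--Zworski~\cite{NZ}. Polynomial approximation on dynamically small balls goes back to Yomdin~\cite{Y}, and Step~2 of Proposition~\ref{p:measure} is inspired by Newman's theorem on periodic maps~\cite{Ne}. The time $\frac43t_e$ behind $r(h,\frac32\Lambda_0)$ is familiar from Egorov's theorem in the Weyl quantization~\cite{BR}.

\section{Outline of the proofs}\label{s:outline}

Consider the part of $A$ carried by geodesics which exit at time $j\le2t_e$, and write $j=k+k'$. We propagate this part forward for time $k'\le t_e$, which keeps it pseudodifferential. We then need to describe $E$ at points which exit after the remaining time $k$. There $E$ should be a WKB state on the Lagrangian $\cL_\xi$ formed by the geodesics converging to $\xi$. Without a dynamical assumption this can fail, because $\cL_\xi$ may have folds far sharper than the scale $h^{1/2}$.

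The average in $\xi$ allows us to discard the folds. The manifolds $\cL_\xi$ are the leaves of a foliation, whose tangent planes are determined by a vector $P$ of Jacobian minors. Let $\Lambda$ be slightly larger than $\Lambda_{\max}$. At points exiting after time $s$, the function $P$ is close to a polynomial of bounded degree on balls of radius about $e^{-\Lambda s}$. A polynomial has a small logarithmic derivative away from its roots. Hence the foliation is regular at scale $\ell$ except on a proportion $\ell e^{\Lambda s}$ of each ball. A semialgebraic argument gives the same bound for the points where two sheets of one leaf come within distance $\ell$. At regular points we construct $E$ by the WKB method, with relative error $h/\ell^2$. The points which are not regular at scale $h^{1/2}$ are estimated by their volume.

Folds of size $h^{1/2}$ can first appear at time $s=t_e/3$. Our cutoffs are round, and we cannot rule out that the long-lived geodesics concentrate near these folds. This produces the exponent $(1+\kappa)/3$. In nonpositive curvature there are no folds.

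\smallsection{Structure of the paper}
Section~\ref{s:prelim} collects the results we quote and reduces the problem to one exit time. Section~\ref{s:foliation} is classical and estimates the measure of the irregular points. Section~\ref{s:wkb} contains the WKB construction, and Section~\ref{s:proofs} proves the theorems.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and quoted results}
Fix $\Lambda$ with $\max(\Lambda_{\max},0)<\Lambda<\Lambda_0$, and a small $\eps>0$ such that $e^{\Lambda t_e}\le h^{-1/2+4\eps}$. Constants may depend on $A$, $\Lambda$, $\Lambda_0$ and $\eps$, but not on $h$, $\lambda$, $\xi$ or the times involved. We always assume that $h$ is small.

Enlarging $K_0$ changes $V$ at most by a bounded shift of its argument~\cite[\S5.2]{DG}. Such a shift is absorbed by proving the theorems for a slightly smaller $\Lambda_0$, since the values $\theta=O(1/|\log h|)$ contribute $O(h)$. We therefore take $K_0$ as large as needed and ignore bounded shifts.

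A symbol $b$ has \emph{scale} $\delta$ if $|\partial^\nu b|\le C_\nu\delta^{-|\nu|}$ for all multiindices $\nu$. We only use $\delta\ge h^{1/2-\eps}$, so the usual calculus applies, with expansion parameter $h\delta^{-2}$. An operator is \emph{microsupported} in a set if its full symbol is $O(h^\infty)$, with all derivatives, outside that set.

Put $\cN=1+\|E\|_{L^2(K_1)}$ for a large compact set $K_1$. Then $\|\cN^2\|_*=O(1)$ by~\cite[Proposition~4.5]{DG}. We write $v\equiv v'$ if $\|v-v'\|_{L^2}=O(h^\infty)\cN$. Finally, put
\[
U=e^{ih\Delta/2},\qquad \cU=e^{-i(\lambda^2+c_0h^2)/(2h)}U.
\]
We need the following facts from~\cite{DG}. Pseudodifferential operators in them are compactly supported and compactly microlocalized.

\smallskip
\noindent(F1) \emph{Propagation} (Proposition~3.8, Lemma~3.10). If $\chi,\chi'\in C_0^\infty(M)$ and $\chi'=1$ near the closed $1$-neighborhood of $\supp\chi$, then $\chi E\equiv\chi\cU^{\pm1}\chi'E$. If $B$ is pseudodifferential, then so is $U^{\pm1}BU^{\mp1}$ modulo $O(h^\infty)$, with principal symbol $\sigma(B)\circ g^{\pm1}$. Consequently $\cU^{\pm1}BE\equiv(U^{\pm1}BU^{\mp1})E$, where the last operator is replaced by its compactly supported representative.

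\smallskip
\noindent(F2) \emph{Derivatives of the flow} (Lemma~C.1 and its proof). In a thin shell $\mathcal E$ around $S^*M$, along orbit segments over $K_0$, we have $|\partial^\nu g^t|\le C_\nu e^{|\nu|\Lambda|t|}$ for $|\nu|\ge1$.

\smallskip
\noindent(F3) \emph{Egorov's theorem} (Proposition~3.9, Lemma~5.7). Let $B$ have scale $1$ and $\WF_h(B)\subset\mathcal E$, and let $0\le\varphi\le1$ be a cutoff on $M$, both supported well inside $K_0$. For $0\le k\le t_e$, the operators $(\varphi U)^kBU^{-k}$ and $U^{-k}B(\varphi U)^k$ are pseudodifferential modulo $O(h^\infty)$, with symbols of scale $e^{-\Lambda k}$. Their principal symbols are the products of the transported symbols. They are microsupported on the points whose orbits visit prescribed neighborhoods of $\supp\varphi$ and $\WF_h(B)$ at the corresponding times.

\smallskip
\noindent(F4) \emph{Volume bound} (Lemma~3.11, Proposition~4.5). If $B$ has scale $\delta$ and is microsupported in $W$, then $\big\|\|BE\|^2_{L^2}\big\|_*\le C\mu_L(W\cap S^*M)+O(h^\infty)$. Let $W'$ be the $\delta/2$-neighborhood of $W$. Inserting a cutoff to $W'$ and using the Cauchy--Schwarz inequality, we get
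\[
\|\langle BE,E\rangle\|_*\le C\mu_L(W'\cap S^*M)+O(h^\infty).
\]

\smallskip
\noindent(F5) \emph{The outgoing region} ((G2)--(G4), (A4), (A6)--(A8), Lemmas~4.4 and~5.2). Let $x$ be the boundary defining function, and let $\cO=\{x<\eps_1,\ \dot x<0\}\subset T^*M$ with $\eps_1$ from (A7). Once an orbit has $x<\eps_1$ and $\dot x\le0$, it stays in $\cO$ at all later times. Microlocally in $\cO$ we have $E\equiv b^0e^{i\lambda\phi_\xi/h}$, with $b^0$ smooth in all variables up to $h=0$. The endpoint map $\xi_{+\infty}$ is a submersion on $\cO\cap S^*M$, and its level sets are the graphs of $d\phi_\xi$. On such a graph, $\mu_\xi$ equals $|b^0|^2\,d\mathrm{vol}$ at $h=0$.

\smallskip
Put $\cL_\xi=\xi_{+\infty}^{-1}(\xi)\subset S^*M$ and $\varpi=\xi_{+\infty}^*d\xi$. The \emph{leaves} $\cL_\xi$ are Lagrangian. They are invariant under the flow, as are $\varpi$ and $\mu_\xi$. Thus $\mu_\xi$ is the density $\mu_L/|\varpi|$ on $\cL_\xi$.

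We also use two facts about polynomials.

\smallskip
\noindent(P1) If $q\ne0$ is a polynomial of degree $D$ on $\mathbb R$, then $\{|q'|\ge|q|/\ell\}$ has measure at most $2D^2\ell$. Indeed, each point of this set is within $D\ell$ of a complex root.

\smallskip
\noindent(P2) Let $\Sigma\subset\mathbb R^p$ be defined by a first order formula of bounded length in polynomials of bounded degree. By the Tarski--Seidenberg theorem~\cite{BCR}, $\partial\Sigma$ lies in the zero set of a nonzero polynomial of bounded degree. By Wongkew's theorem~\cite{Wo}, the $\tau$-neighborhood of $\partial\Sigma$ then fills a proportion at most $C\tau/R$ of any ball of radius $R$.

\subsection{Decomposition by exit time}
By~\cite[Proposition~5.1]{DG} we may assume that $\WF_h(A)\subset\mathcal E$. Choose $\eps_2<\eps_1$ such that $A$ is supported in $\{x>\eps_2\}$. Take cutoffs $\varphi,\varphi'\in C_0^\infty(M;[0,1])$ with $\varphi=1$ on $\{x\ge\eps_2/2\}$ and $\varphi'=1$ on the $2$-neighborhood of $\supp\varphi$. Let $X$ be microlocalized in $\mathcal E$ and equal to $1$ microlocally near $S^*M\cap\supp\varphi'$, and put $Y=(\varphi'-\varphi)X$.

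\begin{lemm}\label{l:decomp}
Let $l\le2\lfloor t_e\rfloor$. For each $1\le j\le l$ choose integers $0\le k\le k'\le t_e$ with $j=k+k'$, and put
\[
B_j=U^{-k'}A(\varphi U)^{k'}\cdot(\varphi U)^kYU^{-k}.
\]
Then
\begin{equation}\label{e:decomp}
\cR_h(A)\le\sum_{j=1}^l\cR_h(B_j)+CV(l)+O(h^\infty).
\end{equation}
The symbol of $B_j$ has scale $e^{-\Lambda k'}$. It is microsupported in a set $\cS$ with the following property: for $z\in\cS$, the orbit $g^tz$, $-k'\le t\le k$, stays over a fixed compact subset of the interior of $K_0$, and $g^kz$ lies in a fixed compact subset of $\cO$.
\end{lemm}
\begin{proof}
By (F1) and ellipticity, $\varphi E\equiv\varphi\cU\varphi E+\varphi\cU YE$. Iterating,
\[
\varphi E\equiv\sum_{j=1}^l(\varphi\cU)^jYE+(\varphi\cU)^l\varphi XE.
\]
Pair this with $A^*E$. The $j$th term is $\langle(\varphi\cU)^kYE,(\cU^{-1}\varphi)^{k'}A^*E\rangle$. By (F3) and repeated use of (F1), it equals $\langle B_jE,E\rangle+O(h^\infty)\cN^2$. The last term has the same form with $\varphi X$ in place of $Y$, so its $\|\cdot\|_*$ norm is at most $CV(l)+O(h^\infty)$ by (F4).

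Put $\Phi_j=\prod_{i=0}^j\varphi\circ g^i$. On $S^*M$ we have $\sigma(B_j)\circ g^{k'}=\sigma(A)(\Phi_{j-1}-\Phi_j)$. These functions add up to $\sigma(A)(1-\Phi_l)$. Since $\mu_\xi$ is invariant and $\int|\sigma(A)|\Phi_l\,d\mu_L\le CV(l)$, we get~\eqref{e:decomp}.

The remaining claims follow from (F3) and convexity. An orbit in the microsupport starts in $\{x>\eps_2\}$ and ends in a compact subset of $\{x<2\eps_2/3\}$. It therefore crosses $\{x=\eps_2\}$ with $\dot x\le0$, and ends in a fixed compact subset of $\cO$.
\end{proof}

From now on we fix $j=k+k'$. Let $\cS'$ be the set of points of $S^*M$ within distance $h^\eps e^{-\Lambda k'}$ of $\cS$. By (F2), a displacement of size $h^{\eps/2}e^{-\Lambda s}$ moves an orbit by $O(h^{\eps/2})$ for times $|t|\le s$. All orbits used below arise from orbits of $\cS$ by $O(|\log h|)$ such displacements. Hence, on the time intervals where they are used, they stay over $K_0$, and at time $k$ they lie in a fixed compact subset of $\cO$. In particular $\mu_L(\cS')\le V(j)$.

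\section{Regularity of the foliation}\label{s:foliation}

\subsection{Derivative bounds}
Fix finitely many compactly supported vector fields $Z^a$ on $S^*M$ which span the tangent space over a neighborhood of $K_0$. Let $P$ be the vector with components $\varpi(Z^{a_1},\dots,Z^{a_n})$, $a_1<\dots<a_n$. It is defined up to a sign, which plays no role. In coordinates on $\plM$ for which $d\xi$ is Lebesgue measure, $P$ is the vector of maximal minors of the matrix $\mathsf M=(Z^a\xi^b_{+\infty})$. The tangent plane to the leaf at $z$ is a smooth function of $(z,P/|P|)$, and so is $|P|$ times the density of $\mu_\xi$.

Put $P_i=P\circ g^i$, and let $Z_i$ denote the pullback by $g^i$ of any of the $Z^a$. A \emph{word} of length $m$ is an operator
\[
w=Z_{i_1}\cdots Z_{i_m},\qquad 0\le i_1\le\dots\le i_m\le k.
\]
The order of the indices matches the order in which derivatives appear in the WKB construction.

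\begin{lemm}\label{l:apriori}
Assume that $g^tz$ lies over $K_0$ for $u\le t\le k$, and that $g^kz$ lies in a fixed compact subset of $\cO$. Put $s=k-u$. If $u\le i\le k$ and $w$ is a word of length $m$ with indices in $[u,i]$, then at $z$
\[
|P_i|\ge ce^{-n\Lambda s},\qquad |wP_i|\le C_me^{(m+n)\Lambda s},\qquad |wP_i|\le C_me^{3m\Lambda s}|P_i|.
\]
Moreover, $|w(f\circ g^i)|\le C_{m,f}e^{m\Lambda s}$ for each fixed smooth function $f$.
\end{lemm}
\begin{proof}
Say that $f\circ g^i$ has \emph{size $Q$ at time $i$} if $|\partial^\nu f(g^iz)|\le C_\nu Qe^{|\nu|\Lambda(k-i)}$ for all $\nu$. By (F2) and the chain rule, it then has size $Q$ at each time in $[u,i]$. Applying $Z_i$ multiplies the size at time $i$ by $e^{\Lambda(k-i)}$. The letters of $w$ act in order of decreasing index, so
\begin{equation}\label{e:size}
|w(f\circ g^i)|\le C_mQe^{m\Lambda s}.
\end{equation}
A fixed smooth function has size $1$, which gives the last claim.

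Since $\xi_{+\infty}=\xi_{+\infty}\circ g^{k-i}$, the entries of $\mathsf M\circ g^i$ have size $e^{\Lambda s}$, and its singular values satisfy $\sigma_1\ge\dots\ge\sigma_n\ge ce^{-\Lambda s}$. As $|P_i|=\sigma_1\cdots\sigma_n$, the first two bounds follow. For the third, expand $wP_i$ by the Leibniz rule. A term in which $p\le m$ of the $n$ rows are differentiated is at most $C\sigma_1\cdots\sigma_{n-p}\,e^{(m+p)\Lambda s}\le C|P_i|e^{(m+2p)\Lambda s}$.
\end{proof}

\subsection{Regular points}
Fix a finite atlas of $S^*M$ over $K_0$, with coordinates adapted to the fibers. A chart is only used at points a fixed distance from its boundary. Let $c_1>0$ be so small that at each point, in each chart, some coordinate $n$-plane $\Pi$ satisfies
\begin{equation}\label{e:plane}
|\varpi(\Pi)|\ge c_1|P|.
\end{equation}
Put $N=\lceil4n/\eps\rceil$.

\begin{defi}
Let $h^{1/2}\le\ell\le e^{-\Lambda k'}$. A point $z\in\cS'$ is \emph{$\ell$-regular} if:
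\begin{itemize}
\item[(R1)] $|wP_i(z)|\le\ell^{-m}|P_i(z)|$ for all $i\le k$ and all words $w$ of length $m\le N$ with indices at most $i$;
\item[(R2)] for some chart and some $\Pi$ satisfying~\eqref{e:plane} at $z$, the map $\xi_{+\infty}$ is injective on $(z+\Pi)\cap B(z,h^\eps\ell)$.
\end{itemize}
We denote the set of $\ell$-regular points by $G_\ell$.
\end{defi}

Condition (R1) concerns a single orbit, but it controls all nearby pseudo-orbits. Given $z_0$, let $\Omega_u$ be the set of points reached from $z_0$ by flowing successively, for unit time, along
\[
\sum_av_0^aZ_0^a,\quad\dots,\quad\sum_av_u^aZ_u^a,\qquad |v_i|\le Ch^\eps\ell,
\]
with constant coefficients $v_i^a$. The sets $\Omega_u$ increase with $u$. For suitable $C$, the set $g^u\Omega_u$ contains the endpoint of every pseudo-orbit of $g^1$ in $S^*M$ which starts at $z_0$ and makes jumps of size at most $h^\eps\ell$ at the times $0,\dots,u$.

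\begin{lemm}\label{l:stable}
Let $z_0\in\cS'$ satisfy \textup{(R1)}, and let $u\le i\le k$. Then on $\Omega_u$, for words $w$ of any length $m$ with indices in $[u,i]$,
\[
|P_i-P_i(z_0)|=o(1)|P_i(z_0)|,\qquad |wP_i|\le C_m(h^\eps\ell)^{-m}|P_i(z_0)|.
\]
\end{lemm}
\begin{proof}
Fix $i$. Let $a_m$ be the supremum of $\ell^m|wP_i|/|P_i(z_0)|$ over $u\le i$, points of $\Omega_u$, and words of length $m$ with indices in $[u,i]$. Lemma~\ref{l:apriori} gives $a_m\le C_mh^{-n}$ for all $m$. This proves the second claim for $m\ge n/\eps$.

Now follow the path which defines a point of $\Omega_u$. Its segment with index $u'\le u$ lies in $\Omega_{u'}$. Along this segment the derivative of $wP_i$ is a combination of the functions $Z_{u'}wP_i$, and $Z_{u'}w$ is again a word. By (R1),
\[
a_m\le1+C|\log h|h^\eps a_{m+1},\qquad m\le N.
\]
Iterating up to $a_N$, we get $a_m\le2+C(C|\log h|h^\eps)^{N-m}h^{-n}\le3$ for $m\le n/\eps$. Integrating the bound $a_1\le3$ along the path gives the first claim.
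\end{proof}

\subsection{The measure of the irregular points}

\begin{prop}\label{p:measure}
We have
\[
\mu_L(\cS'\setminus G_\ell)\le Ch^{-2\eps}\ell\,\max\big\{e^{\Lambda s}V(2s):\ 0\le s\le k,\ e^{-3\Lambda s}\le C\ell\big\},
\]
and $G_\ell=\cS'$ if no $s$ qualifies.
\end{prop}
\begin{proof}
\emph{Step 1: points violating \textup{(R1)}.}
At such a point, take a shortest word $w=Z_uw'$ for which (R1) fails, with some $i$. Put $R=w'P_i$ and $s=k-u$. The inequality in (R1) holds for $w'$, and $|P_i|\ge h^n$ by Lemma~\ref{l:apriori}. Hence
\begin{equation}\label{e:bad}
|Z_uR|>\ell^{-1}\max(|R|,h^n).
\end{equation}
The third bound of Lemma~\ref{l:apriori} also forces $e^{-3\Lambda s}\le C\ell$.

Fix $w$ and $i$, and let $W$ be the image under $g^u$ of the set of points of $\cS'$ satisfying~\eqref{e:bad}. Under $g^u$, the field $Z_u$ becomes one of the fixed fields $Z$. Put $\tau_0=h^\eps e^{-\Lambda s}$ and
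\[
W^+=\{e^{\tau Z}y:\ y\in W,\ |\tau|\le\tau_0\}.
\]
The orbits of points of $W^+$ stay over $K_0$ for $|t|\le s$, because $s\le k\le k'$. Thus $\mu_L(W^+)\le V(2s)$.

For $y\in W^+$, consider $R$ along the curve $e^{\tau Z}y$, $|\tau|\le\tau_0$. By Lemma~\ref{l:apriori}, its $p$th derivative is at most $C_pe^{(p+N+n)\Lambda s}$. It therefore agrees in $C^1$, up to $h^{n+1}$, with a Taylor polynomial of bounded degree. Where~\eqref{e:bad} holds, some nonzero component $q$ of this polynomial satisfies $|q'|\ge c|q|/\ell$. By (P1), this happens on a set of $\tau$ of measure at most $C\ell$. Since $e^{\tau Z}$ has bounded Jacobian,
\[
\tau_0\,\mu_L(W)\le C\int_{W^+}\int_{-\tau_0}^{\tau_0}\mathbf 1_W(e^{\tau Z}y)\,d\tau\,d\mu_L(y)\le C\ell\,V(2s).
\]
There are $O(|\log h|^{N+1})$ pairs $(w,i)$, so the points violating (R1) obey the stated bound.

\emph{Step 2: points satisfying \textup{(R1)} and violating \textup{(R2)}.}
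Cover $\cS'$, with bounded overlap, by balls of radius $\tau_0=h^\eps e^{-\Lambda k}$ centered on $\cS'$. Their total measure is at most $CV(2k)$. Fix one ball and a chart containing it. On the tripled ball, $\xi_{+\infty}$ agrees in $C^1$, up to $h^{10}$, with a polynomial map $F$ of bounded degree $D$.

Let $z$ be a point of the ball as in this step, and choose $\Pi$ satisfying~\eqref{e:plane} at $z$. There are distinct $y,y'\in(z+\Pi)\cap B(z,h^\eps\ell)$ with the same value of $\xi_{+\infty}$. By Lemma~\ref{l:stable}, \eqref{e:plane} holds with $c_1/2$ on $B(z,h^\eps\ell)$. There the smallest singular value of $d\xi_{+\infty}|_\Pi$ is at least $c\sigma_n\ge ce^{-\Lambda k}$. The second derivatives of $\xi_{+\infty}$ are $O(e^{2\Lambda k})$, so
\[
h^{3/2}\le ce^{-3\Lambda k}\le|y-y'|\le Ch^\eps\ell.
\]
In particular $s=k$ qualifies in the statement. By the inverse function theorem, there is $y''\in y+\Pi$ within $Ch^9$ of $y'$ such that $F(y'')=F(y)$ and $dF(y'')|_\Pi$ is invertible. Note that $y''\ne y$.

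Thus $y$ belongs to one of the following finitely many sets $\Sigma\subset\mathbb R^{2n+1}$, indexed by $\Pi$, a coordinate $a$ and a sign. A point $y$ is in $\Sigma$ if there exists $y''\in y+\Pi$ with
\[
|y''-y|\le Ch^\eps\ell,\quad F(y'')=F(y),\quad \det dF(y'')|_\Pi\ne0,\quad \pm(y''_a-y_a)>0.
\]
The set $\Sigma$ contains no ball of radius $(D^n+2)Ch^\eps\ell$. Otherwise we could iterate $y\mapsto y''$, starting from the center, $D^n+1$ times. The coordinate $a$ is strictly monotone along the iterates. They would therefore be $D^n+1$ distinct nondegenerate solutions of $F=\mathrm{const}$ on one affine $n$-plane, contradicting B\'ezout's theorem.

It follows that $z$ lies within $O(h^\eps\ell)$ of $\partial\Sigma$. By (P2), such points fill a proportion at most $Ch^\eps\ell/\tau_0=C\ell e^{\Lambda k}$ of the ball. Summing over the balls finishes the proof.
\end{proof}

\section{Plane waves at regular points}\label{s:wkb}

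\begin{prop}\label{p:wkb}
Let $z_0\in G_\ell$, and assume that $\delta:=h^{2\eps}\ell\ge h^{1/2-\eps}$. Let $b$ be a symbol of scale $\delta$ supported in $B(z_0,5\delta)\subset T^*M$. Then, uniformly in $z_0$, $\xi$ and $\lambda\in[1,1+h]$,
\[
\Big|\langle\Op_h(b)E,E\rangle-\int b\,d\mu_\xi\Big|\le Ch\delta^{-2}\mu_\xi\big(B(z_0,C\delta)\big)+Ch^{d+2}\cN^2.
\]
\end{prop}
\begin{proof}
\emph{Step 1: charts.}
By compactness, there is a finite family of canonical charts $(y,\eta)$ such that each Lagrangian plane, at a point of $S^*M$ over $K_0$, is uniformly transversal to the fibers $\{y=\mathrm{const}\}$ in one of them. We quantize each chart by a Fourier integral operator which is microlocally unitary on half-densities~\cite[Chapter~11]{Zw}. For $0\le i\le k$, choose such a chart for the tangent plane of the leaf at $g^iz_0$, and call its quantization $T_i$. For $i=k$ we use coordinates on $M$, as (F5) permits.

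By Lemma~\ref{l:stable}, the leaves in $g^i\Omega_i$ are locally graphs $\eta=\partial S_i(y)$. The Hessian $H_i=\partial^2S_i$ is bounded and stays within $o(1)$ of its value at $g^iz_0$. Let $\varrho_i=d\mu_\xi/dy$. We identify functions on $g^i\Omega_i$, such as $H_i$ and $\varrho_i$, with their pullbacks to $\Omega_i$.

Call a function $f$ \emph{$i$-tame} if it is bounded on $\Omega_i$ and $|wf|\le C_m(h^\eps\ell)^{-m}$ on $\Omega_u$, for all $u\le i$ and all words of length $m$ with indices in $[u,i]$. Smooth functions of $i$-tame functions are $i$-tame. The operators $h^\eps\ell Z_i$ preserve $i$-tameness, and $i$-tame functions are $(i-1)$-tame. By Lemmas~\ref{l:apriori} and~\ref{l:stable}, the coordinates of $g^iz$ and the vector $P_i/|P_i(z_0)|$ are $i$-tame. Hence so are $H_i$ and $\varrho_i/\varrho_i(z_0)$. The derivatives $\partial_y$ along the leaves are combinations of the $Z_i$ with $i$-tame coefficients.

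\emph{Step 2: one step of the propagation.}
Fix $\xi$. For $f$ supported in $g^i\Omega_i$, define
\[
I_i(f)(y)=\sum f\,\varrho_i^{1/2}e^{iS_i/h},
\]
where the sum is over the points of $\cL_\xi$ lying above $y$. We take $S_k=\phi_\xi$, and $S_i$ is obtained from $S_{i+1}$ as the critical value in the computation below. Distinct sheets of $\cL_\xi$ are $h^2$-separated, by the bounds on the first two derivatives of $\xi_{+\infty}$ used in Proposition~\ref{p:measure}. So their number, like $\varrho_i$, is polynomially bounded in $h^{-1}$.

Up to a constant phase, $\mathcal W_i=T_i\,\cU\,T_{i+1}^*$ belongs microlocally to a finite family of Fourier integral operators. Let $f$ have scale $\delta$. Assume that the part of $S^*M$ within $C\delta$ of $\supp f$ lies in $g^{i+1}\Omega_{i+1}$, and that its preimage under $g^1$ lies in $g^i\Omega_i$. We claim that for each $N'$,
\begin{equation}\label{e:step}
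\mathcal W_iI_{i+1}(f)=I_i\Big(\sum_{p<N'}h^pL_{i,p}f\Big)+O_{L^2}(h^{2\eps N'-C}),
\end{equation}
where the constant in the exponent does not depend on $N'$, and:
\begin{itemize}
\item $L_{i,0}$ is multiplication by an $(i+1)$-tame function $\vartheta_i$ of modulus $1$;
\item $L_{i,p}$ is a sum of boundedly many terms $(h^\eps\ell)^{m-2p}f'w$, where $f'$ is $(i+1)$-tame and $w$ is a word in the $Z_{i+1}$ of length $m\le2p$.
\end{itemize}

To see this, split $f$ into pieces supported on a single sheet in a ball of radius $\delta$. For each piece, the left-hand side is an oscillatory integral whose phase is the phase of $\mathcal W_i$ plus $S_{i+1}$. Its Hessian in the integration variables is uniformly nondegenerate, because the image leaf is uniformly a graph. Rescale by $\delta$ around the critical point. The phase, modulo affine terms and divided by $\delta^2$, then has bounded derivatives, and so does the amplitude divided by $\varrho_{i+1}(z_0)^{1/2}$. Stationary phase~\cite[Theorem~7.7.5]{Ho} applies with small parameter $h\delta^{-2}\le h^{2\eps}$, and the region away from the critical point is handled by integration by parts.

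The terms of the expansion are differential operators applied to $f$, so the pieces add up. In the term of order $h^p$, at most $2p$ derivatives in total fall on $f$, $\varrho_{i+1}$ and $H_{i+1}$, and the coefficients are smooth functions of the point and of $H_{i+1}$. This gives the form of $L_{i,p}$. Finally, $|\vartheta_i|=1$ because $\mathcal W_i$ is microlocally unitary and $\mu_\xi$ is invariant under the flow.

\emph{Step 3: the amplitudes.}
For $\lambda\in[1,1+h]$, the factor $e^{i(\lambda-1)\phi_\xi/h}$ is smooth uniformly in $h$. By (F5), microlocally near $g^kz_0$ we have $T_kE\equiv I_k(f_{k,0})$, where $f_{k,0}$ is a uniformly smooth function on $S^*M$ and $|f_{k,0}|=1+O(h)$. Put $f_{k,p}=0$ for $p\ge1$, and define
\[
f_{i,p}=\sum_{p'=0}^pL_{i,p'}f_{i+1,p-p'},\qquad f_i=\sum_{p<N'}h^pf_{i,p}.
\]
Unwinding the recursion expresses $f_{i,p}$ as a sum of $O(|\log h|^p)$ terms. Each consists of operators $L_{u,p'}$ with $p'\ge1$ and $\sum p'=p$, with $u$ increasing from left to right, separated by products of the unimodular functions $\vartheta_u$. Every derivative falling on a coefficient is therefore a word allowed by its tameness. A derivative of a product of the $\vartheta_u$ gives $O(|\log h|)$ terms. Consequently, for words $w$ in the $Z_i$ of length $m$, on $\Omega_i$,
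\[
|wf_{i,p}|\le C_{m,p}|\log h|^{m+3p}(h^\eps\ell)^{-m-2p}\le C_{m,p}\,\delta^{-m-2p}.
\]
Thus $f_i$ has scale $\delta$, and $|f_i|=1+O(h\delta^{-2})$.

\emph{Step 4: comparison with $E$.}
Write $D^\tau$ for the $\tau$-neighborhood in $T^*M$ of a set $D$. Put $D_0=B(z_0,10\delta)$ and $D_{i+1}=g^1(D_i^{4\delta})$. Points of $D_i^{C\delta}$ are endpoints of pseudo-orbits in $T^*M$ with jumps $O(\delta)$. Along these the energy is $1+O(\delta|\log h|)$. Their radial projections are thus pseudo-orbits in $S^*M$ with jumps $O(\delta|\log h|)\le h^\eps\ell$. Hence $D_i^{C\delta}\cap S^*M\subset g^i\Omega_i$.

Choose cutoffs of scale $\delta$ as follows. The symbol of $X_i$ equals $1$ on $D_i$ and is supported in $D_i^\delta$, with $\|X_i\|\le2$. The function $\chi_i$ equals $1$ on $D_i^{2\delta}$ and is supported in $D_i^{3\delta}$. Put
\[
v_i=T_i^*I_i(\chi_if_i),\qquad e_i=\|X_i(E-v_i)\|_{L^2}.
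\]
By Step~3, $e_k=O(h^\infty)\cN$. By (F1), $X_iE\equiv X_i\cU X_{i+1}E$ and $X_i\cU v_{i+1}\equiv X_i\cU X_{i+1}v_{i+1}$. Since $\chi_{i+1}\circ g^1=1$ on $\supp\chi_i$, formula~\eqref{e:step} gives $X_i(\cU v_{i+1}-v_i)=O(h^{2\eps N'-C})$. Therefore
\[
e_i\le2e_{i+1}+O(h^{2\eps N'-C})\cN.
\]
As $2^k\le h^{-C}$, we can make $e_0$ smaller than any given power of $h$ times $\cN$ by fixing $N'$ large. It follows that
\[
\langle\Op_h(b)E,E\rangle=\langle\Op_h(b)v_0,v_0\rangle+O(h^{d+2})\cN^2.
\]

\emph{Step 5: the matrix element.}
In $B(z_0,h^\eps\ell)$ the tangent planes of the leaves are nearly constant, and uniformly transversal to the plane $\Pi$ of (R2). Any sheet of $\cL_\xi$ meeting $\supp\chi_0$ thus continues as a graph which crosses $z_0+\Pi$ within $C\delta$ of $z_0$. By (R2) there is at most one such sheet. If there is none, then $v_0=0$ and $\int b\,d\mu_\xi=0$. Otherwise $I_0(\chi_0f_0)$ is a single WKB function, whose amplitude and phase Hessian have scale $\delta$. Conjugating $\Op_h(b)$ by $T_0$ and applying stationary phase once more, we get
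\[
\langle\Op_h(b)v_0,v_0\rangle=\int b|f_0|^2\,d\mu_\xi+O(h\delta^{-2})\mu_\xi\big(B(z_0,C\delta)\big).
\]
Here we used that $\varrho_0$ is constant on this ball up to a factor $1+o(1)$. Since $|f_0|^2=1+O(h\delta^{-2})$, the proposition follows.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{The contribution of one exit time}
Put $\ell_m=h^{m\eps}e^{-\Lambda k'}$ and $\delta_m=h^{2\eps}\ell_m$. Let $m_*$ be the largest $m$ with $\delta_m\ge h^{1/2-\eps}$. Then $1\le m_*\le1/\eps$, and $\ell_m\ge h^{1/2}$ for $m\le m_*$.

\begin{prop}\label{p:one}
We have
\[
\cR_h(B_j)\le Ch^{1-8\eps}\Big(e^{2\Lambda k'}V(j)+\max_{1\le m\le m_*}\ell_m^{-2}\mu_L(\cS'\setminus G_{\ell_m})\Big)+O(h^2).
\]
\end{prop}
\begin{proof}
Let $b$ be the full symbol of $B_j$. Replacing $\sigma(B_j)$ by $b$ costs $Che^{2\Lambda k'}V(j)+O(h^\infty)$. For $0\le m\le m_*$, let $\psi_m$ be a cutoff of scale $\delta_m$, equal to $1$ on the $\delta_m$-neighborhood of $G_{\ell_m}$ and supported in its $2\delta_m$-neighborhood. Then $1=\zeta_0+\dots+\zeta_{m_*}+\zeta_\infty$, where
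\[
\zeta_m=\psi_m\prod_{m'<m}(1-\psi_{m'}),\qquad\zeta_\infty=\prod_{m\le m_*}(1-\psi_m).
\]

Split $b\zeta_m$ by a partition of unity of scale $\delta_m$, subordinate to $O(h^{-d})$ balls of radius $\delta_m$ with bounded overlap. Pieces whose ball misses $\cS\cap\supp\zeta_m$ are $O(h^\infty)$. Every other piece is supported in $B(z_0,5\delta_m)$ for some $z_0\in G_{\ell_m}$, so Proposition~\ref{p:wkb} applies to it. The corresponding balls $B(z_0,C\delta_m)$ have bounded overlap, and their intersections with $S^*M$ lie in $\cS'$. For $m\ge1$ they avoid $G_{\ell_{m-1}}$, because $\supp\zeta_m$ is at distance at least $\delta_{m-1}\gg\delta_m$ from that set. Integrating in $\xi$ and $\lambda$, we see that up to $O(h^2)$ the contribution of $b\zeta_m$ is at most
\[
Ch\delta_0^{-2}V(j)\quad(m=0),\qquad
Ch\delta_m^{-2}\mu_L(\cS'\setminus G_{\ell_{m-1}})\quad(m\ge1).
\]
Here $h\delta_0^{-2}=h^{1-4\eps}e^{2\Lambda k'}$ and $h\delta_m^{-2}=h^{1-6\eps}\ell_{m-1}^{-2}$. For $m=1$ we simply use $\mu_L(\cS')\le V(j)$.

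The $\delta_{m_*}/2$-neighborhood of $\cS\cap\supp\zeta_\infty$ meets $S^*M$ inside $\cS'\setminus G_{\ell_{m_*}}$. By (F4), both the matrix element and the classical integral of $b\zeta_\infty$ contribute at most $C\mu_L(\cS'\setminus G_{\ell_{m_*}})+O(h^\infty)$. Finally $\delta_{m_*}<h^{1/2-2\eps}$, so $1\le h^{1-8\eps}\ell_{m_*}^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:general}}
First take $l=2\lfloor t_e\rfloor$ and $k=\lfloor j/2\rfloor$ in Lemma~\ref{l:decomp}. Insert Proposition~\ref{p:measure} into Proposition~\ref{p:one}. For each $s$ which occurs, we have $\ell_m^{-1}\le\min(h^{-1/2},Ce^{3\Lambda s})$. With $t=2s$, this gives
\[
h\ell_m^{-1}e^{\Lambda s}V(2s)\le C\min\big(h^{1/2}e^{\Lambda t/2},\,he^{2\Lambda t}\big)V(t).
\]
The term $he^{2\Lambda k'}V(j)\le Che^{\Lambda j}V(j)$ obeys the same bound with $t=j$. Summing over the $O(|\log h|)$ values of $j$,
\begin{equation}\label{e:final}
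\cR_h(A)\le Ch^{-11\eps}\sup_{0\le t\le2t_e}\min\big(h^{1/2}e^{\Lambda t/2},\,he^{2\Lambda t}\big)V(t)+CV(l)+O(h).
\end{equation}
Write $t=\theta\Lambda_0^{-1}|\log h|$ and $\beta=1-\Lambda/\Lambda_0>0$. The minimum in~\eqref{e:final} is at most $h^{\omega(\theta)+\beta\theta/2}$. If $\theta\ge22\eps/\beta$, this absorbs the factor $h^{-11\eps}$, and the term is at most $C\tilde r(h,\Lambda_0)$. Otherwise the term is $O(h^{1-11\eps-44\eps/\beta})$, which is $O(h^{1-\alpha})$ for small $\eps$. Up to a bounded shift, $V(l)$ is the term $\theta=1$ of $\tilde r(h,\Lambda_0)$. This proves the bound with $\tilde r$.

Next take $l=\lfloor4t_e/3\rfloor-1$ and $k=\lfloor j/4\rfloor$, so that $3k\le k'\le t_e$. For $m\ge1$ we have $\ell_m\le h^\eps e^{-3\Lambda k}$, and Proposition~\ref{p:measure} gives $G_{\ell_m}=\cS'$. Hence
\[
\cR_h(A)\le Ch^{-9\eps}\sup_{0\le t\le4t_e/3}he^{3\Lambda t/2}V(t)+CV(l)+O(h).
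\]
Writing $t=\theta(\frac32\Lambda_0)^{-1}|\log h|$ and absorbing $h^{-9\eps}$ as before, we obtain the bound with $r(h,\frac32\Lambda_0)$.\qed

\subsection{Proof of Theorem~\ref{t:nonpos}}
Take $l=2\lfloor t_e\rfloor$ and $k=\lfloor j/2\rfloor$. We show that $G_{\ell_m}=\cS'$ for $m\ge1$. Proposition~\ref{p:one} then gives $\cR_h(B_j)\le Ch^{1-8\eps}e^{\Lambda j}V(j)+O(h^2)$, and the theorem follows as above.

The tangent space of a leaf is spanned by the flow direction and by a Lagrangian family of orthogonal Jacobi fields $J$. On $\cO$, the function $\phi_\xi$ is a Busemann function of hyperbolic space~\cite[\S7.1]{DG}, so $J'=-J$ there. In nonpositive curvature $|J|^2$ is convex, hence nonincreasing at all earlier times. Thus $J'=-\mathsf UJ$ for a symmetric operator $\mathsf U(z)\ge0$, and comparison in the Riccati equation gives $\mathsf U\le C$.

In local orthonormal frames, $\mathsf U(z)=\Phi(z,\mathsf U(g^1z))$, with $\Phi$ smooth near nonnegative matrices. Since Wronskians are constant, the derivative of $\Phi$ in its second argument is $\mathsf V\mapsto\mathsf J^T\mathsf V\mathsf J$, where $\mathsf J$ maps $J(0)$ to $J(1)$. This derivative has norm at most $1$.

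Let $z$ exit after time $s$, and take $\max(\Lambda_{\max},0)<\Lambda'<\Lambda$. Differentiate the identity $\mathsf U\circ g^i=\Phi(g^i,\mathsf U\circ g^{i+1})$ to order $p$. The highest derivative of $\mathsf U\circ g^{i+1}$ appears with a coefficient of norm at most $1$. The other terms are products of its lower derivatives and of derivatives of $g^i$, of total order $p$. By induction on $p$, using (F2) with $\Lambda'$ and summing over $i$,
\begin{equation}\label{e:riccati}
|\partial^\nu(\mathsf U\circ g^i)(z)|\le C_p(1+s)^{C_p}e^{p\Lambda's},\qquad|\nu|=p,\quad0\le i\le s.
\end{equation}

Let $\mathsf a$ be the absolute value of $\varpi$ on an orthonormal basis tangent to the fiber of $S^*M$. Then $P$ is $\mathsf a$ times a smooth nonvanishing function of $(z,\mathsf U)$. By invariance of $\varpi$, the difference $\log\mathsf a(z)-\log\mathsf a(g^1z)$ is a smooth function of $(z,\mathsf U(g^1z))$. Summing along the orbit, we see that the derivatives of $\log\mathsf a$ of order $p\ge1$ also satisfy a bound of the form~\eqref{e:riccati}. Hence $|\partial^\nu P|\le C_\nu e^{|\nu|\Lambda s}|P|$. By~\eqref{e:size} with $Q=|P_i(z)|$, words of length $p$ satisfy $|wP_i|\le C_pe^{p\Lambda k}|P_i|$. This gives (R1) for $\ell\le h^\eps e^{-\Lambda k'}$.

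For (R2), take $\Pi$ tangent to the fibers. It satisfies~\eqref{e:plane} if $c_1$ was chosen small enough, since $\mathsf U$ is bounded. Suppose that two points of $B(z,h^\eps\ell)$ in the same fiber have the same endpoint $\xi$. Their geodesics remain $o(1)$-close up to time $k$. Afterwards they lie on the graph of $d\phi_\xi$, so they remain close forever. Their lifts to the universal cover, starting from one point, stay a bounded distance apart. By convexity of the distance, they coincide. This proves (R2).\qed

\begin{thebibliography}{DGa}
\bibitem[AN]{AN} N. Anantharaman and S. Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier \textbf{57} (2007).
\bibitem[BCR]{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem[BR]{BR} A. Bouzouina and D. Robert, \emph{Uniform semiclassical estimates for the propagation of quantum observables}, Duke Math. J. \textbf{111} (2002).
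\bibitem[DGa]{DGa} S. Dyatlov and J. Galkowski, \emph{Fractal Weyl laws and wave decay for general trapping}, Nonlinearity \textbf{30} (2017); arXiv:1703.06515.
\bibitem[DG]{DG} S. Dyatlov and C. Guillarmou, \emph{Microlocal limits of plane waves and Eisenstein functions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 371--448; arXiv:1204.1305.
\bibitem[GN]{GN} C. Guillarmou and F. Naud, \emph{Equidistribution of Eisenstein series on convex co-compact hyperbolic manifolds}, Amer. J. Math. \textbf{136} (2014); arXiv:1107.2655.
\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem[I1]{I1} M. Ingremeau, \emph{Distorted plane waves in chaotic scattering}, Anal. PDE \textbf{10} (2017); arXiv:1507.02970.
\bibitem[I2]{I2} M. Ingremeau, \emph{Distorted plane waves on manifolds of nonpositive curvature}, Comm. Math. Phys. \textbf{350} (2017); arXiv:1512.06818.
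\bibitem[I3]{I3} M. Ingremeau, \emph{Semiclassical limits of distorted plane waves in chaotic scattering without a pressure condition}, arXiv:1706.07691.
\bibitem[Ne]{Ne} M. H. A. Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. \textbf{2} (1931).
\bibitem[NZ]{NZ} S. Nonnenmacher and M. Zworski, \emph{Quantum decay rates in chaotic scattering}, Acta Math. \textbf{203} (2009).
\bibitem[Wo]{Wo} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993).
\bibitem[Yo]{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987).
\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
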